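\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[numbers]{natbib}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}

\title{\bfseries Enhanced Sequential Posted Price Mechanisms\\ via Conditional Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the sale of $k$ identical units to unit-demand buyers with correlated valuations, by a mechanism that either offers a buyer a price or asks for his valuation. Adamczyk, Borodin, Ferraioli, de Keijzer and Leonardi proved that such a mechanism can secure an $\Omega(1/d)$ fraction of the optimal revenue when each valuation depends on at most $d$ others. We give a short, elementary proof of their theorem. A greedy rule splits the buyers into $d+1$ classes, each of which is independent once the valuations outside it are known. The mechanism queries everybody outside the best class and posts prices to that class. It is deterministic, and it earns a $1/(2(d+1))$ fraction of the optimal revenue in general and a $1/(d+1)$ fraction with unlimited supply. The earlier fractions were about $1/(46d)$ and $1/(4d)$. The fraction $1/(d+1)$ cannot be improved.
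\end{abstract}

\section{Introduction}
A central question in mechanism design is how much revenue a seller gives up by using a simple selling procedure. One of the simplest is to approach the buyers in turn and name a price to each while supply lasts. Such \emph{sequential posted price mechanisms} are within a constant factor of optimal when the valuations are independent \citep{chms}.

\citet{abfkl} showed that this guarantee fails under correlation. They therefore introduced \emph{enhanced} sequential posted price mechanisms, which may give up the chance to sell to a buyer in exchange for learning his valuation. Their main positive result \citep[Theorem~5]{abfkl} concerns \emph{$d$-dimensionally dependent} distributions, in which all that the other valuations reveal about a given buyer is already revealed by $d$ of them. For $d\ge1$, it states that an enhanced mechanism extracts a $(2-\sqrt e)/(16d)$ fraction of the optimal ex-post incentive compatible, ex-post individually rational revenue, and a $1/(4d)$ fraction if supply is unlimited. The purpose of this paper is to prove that theorem more simply.

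\paragraph{Related work}
The proof in \citep{abfkl} bounds the optimal revenue by a linear program. It rounds a solution of that program into an auxiliary \emph{blind offer mechanism}, whose supply is controlled by a Chernoff bound. It then simulates the auxiliary mechanism on a random partition of the buyers.

The argument closest to ours is in Appendix~E of \citep{abfkl}, where it is credited to an anonymous reviewer. For a Markov random field of degree $d$, it picks an independent set of the graph, queries the other buyers, and invokes known pricing results. We follow the same plan. That argument, however, needs an undirected graph of bounded degree. Under $d$-dimensional dependence many buyers may depend on the same one, and there are examples with $d=1$ that are Markov random fields only of degree linear in the number of buyers \citep[Appendix~D]{abfkl}.

Splitting a Markov random field into conditionally independent color classes is a standard device in statistics \citep{besag,gonzalez}. \citet{correa} color a graph of pairwise dependencies to obtain prophet inequalities, in a model without queries.

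For independent valuations, \citet{chms} proved that posted prices earn half of the optimal revenue in any order of the buyers, building on the prophet inequality of \citet{samuelcahn}. For arbitrary correlation, the lookahead auction of \citet{ronen} earns half of the optimal revenue, and \citet{cfk} extended it to matroid constraints.

\paragraph{Contributions and outline}
Section~\ref{sec:prelim} fixes the model. Our main result, Theorem~\ref{thm:main}, gives the fractions $1/(2(d+1))$ and $1/(d+1)$ for every $d\ge0$. Its proof has two ingredients:
\begin{itemize}
\item The factor $1/2$ for independent valuations (Section~\ref{sec:spp}). This is known, and we include a full proof so that nothing is left to a citation.
\item A partition of the buyers into at most $d+1$ conditionally independent classes (Section~\ref{sec:main}). This is the new step. A buyer may join any class that contains none of the $d$ buyers he depends on, \emph{even if members of that class depend on him}.
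\end{itemize}
The proof needs no linear program, concentration bound or auxiliary class of mechanisms. It also needs no randomization, as was asked among the open problems of \citep{abfkl}.

The last two subsections are not used in the main proof. Section~\ref{sec:tight} shows that $1/(d+1)$ is best possible. Section~\ref{sec:blind} recovers the guarantee of \citep{abfkl} for blind offer mechanisms, with a better constant, from the lookahead auction.

\section{Preliminaries and notation}\label{sec:prelim}
An \emph{instance} $(n,\pi,k)$ consists of buyers $[n]=\{1,\dots,n\}$, a supply of $k\ge1$ units, and a distribution $\pi$ of the valuation vector $\vec v\in\mathbb R_{\ge0}^n$. As in the positive results of \citep{abfkl}, $\pi$ has finite support. For $B\subseteq[n]$, we write $\vec v_B$ and $\vec v_{-B}$ for the coordinates inside and outside $B$, and $\vec v_{-i}$ for $\vec v_{-\{i\}}$. We condition only on events of positive probability.

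Each buyer wants one unit. For a possibly randomized mechanism, $x_i(\vec v)\in[0,1]$ is the probability that buyer $i$ is served on reports $\vec v$, and $p_i(\vec v)$ is his expected payment. The supply constraint gives $\sum_i x_i(\vec v)\le k$. The mechanism is \emph{ex-post incentive compatible (IC)} and \emph{ex-post individually rational (IR)} if
\begin{equation}\label{eq:ic}
v_ix_i(\vec v)-p_i(\vec v)\ \ge\ \max\{0,\ v_ix_i(t,\vec v_{-i})-p_i(t,\vec v_{-i})\}
\end{equation}
for every $\vec v\in\supp(\pi)$, every $i$, and every possible valuation $t$ of buyer $i$. We let $\OPT$ be the largest expected revenue of such a mechanism. A mechanism is \emph{dominant strategy IC} if truthful reporting is optimal whatever the others report.

\begin{definition}
A \emph{sequential posted price mechanism} visits the buyers one at a time, each at most once, until $k$ units are sold. It offers the visited buyer a price, and he buys if his valuation is at least that price. An \emph{enhanced} sequential posted price mechanism may instead ask the visited buyer for his valuation, in which case he gets nothing and pays nothing. Each decision may depend on the earlier responses.
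\end{definition}

Both kinds of mechanism are dominant strategy IC and ex-post IR, since a buyer's only response either decides a purchase at a given price or leaves his utility at zero.

\begin{definition}
The distribution $\pi$ is \emph{$d$-dimensionally dependent} if every buyer $i$ has a set $S_i\subseteq[n]\setminus\{i\}$ of $d$ buyers such that the distribution of $v_i$ given $\vec v_{-i}$ equals its distribution given $\vec v_{S_i}$.
\end{definition}

\section{Sequential posted price mechanisms}\label{sec:spp}
This section treats independent valuations. For a finitely supported random valuation $w$ and a cost $c\ge0$, let
\[
g_w(c)=\max_{t\ge c}\ (t-c)\,\Prob[w\ge t]
\]
be the best profit from a posted price. The maximum is attained at $t=c$ or at a support point, so $g_w$ is continuous, non-negative and non-increasing. The first lemma is the classical fact that no mechanism for one buyer is more profitable \citep{myerson}.

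\begin{lemma}\label{lem:one}
Let $w$ have finite support $T$. Suppose that $x\colon T\to[0,1]$ and $p\colon T\to\mathbb R$ satisfy $t\,x(t)-p(t)\ge\max\{0,\ t\,x(t')-p(t')\}$ for all $t,t'\in T$. Then $\E[p(w)-c\,x(w)]\le g_w(c)$ for every $c\ge0$.
\end{lemma}
\begin{proof}
List $T$ as $t_1<\dots<t_m$. Let $\delta_j=x(t_j)-x(t_{j-1})$ and $\Delta_j=p(t_j)-p(t_{j-1})$, reading $x(t_0)$ and $p(t_0)$ as $0$. For $j\ge2$, the constraints between $t_{j-1}$ and $t_j$ say that $t_{j-1}\delta_j\le\Delta_j\le t_j\delta_j$, which forces $\delta_j\ge0$. We also have $\delta_1\ge0$ and $\Delta_1\le t_1\delta_1$. Since $\sum_j\delta_j=x(t_m)\le1$,
\[
\E[p(w)-c\,x(w)]=\sum_j(\Delta_j-c\,\delta_j)\,\Prob[w\ge t_j]\le\sum_j\delta_j\,(t_j-c)\,\Prob[w\ge t_j]\le g_w(c).\qedhere
\]
\end{proof}

The second lemma is the guarantee of \citet{chms}, proved by the usual threshold argument \citep{samuelcahn}.

\begin{lemma}\label{lem:indep}
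If the valuations are independent, then a deterministic sequential posted price mechanism earns at least $\OPT/2$ in expectation. If moreover $k\ge n$, then one earns $\OPT$.
\end{lemma}
\begin{proof}
Let $G(c)=\sum_i g_{v_i}(c)$, and let $(x,p)$ be an optimal mechanism. Fixing $\vec v_{-i}$ does not change the distribution of $v_i$, so \eqref{eq:ic} and Lemma~\ref{lem:one} give $\E[p_i]\le c\,\E[x_i]+g_{v_i}(c)$. Summing over $i$,
\begin{equation}\label{eq:upper}
\OPT\le kc+G(c)\qquad\text{for every }c\ge0.
\end{equation}
Given $c$, visit the buyers in any fixed order and offer buyer $i$ a price $t_i\ge c$ that attains $g_{v_i}(c)$. If $k\ge n$, take $c=0$. Every buyer then receives his offer, and the expected revenue is $G(0)\ge\OPT$.

In general, use the continuity of $G$ to choose $c$ with $kc=G(c)$. Let $s$ be the probability that all $k$ units are sold, and split each payment as $c+(t_i-c)$. The first parts total at least $s\,kc$ in expectation. Buyer $i$ receives his offer with probability at least $1-s$. This event depends only on earlier buyers, so it is independent of $v_i$. Hence the second parts total at least $(1-s)\,G(c)$ in expectation. The expected revenue is therefore at least $s\,kc+(1-s)\,G(c)=kc$, which is at least $\OPT/2$ by \eqref{eq:upper}.
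\end{proof}

\section{Enhanced sequential posted price mechanisms}

\subsection{Revenue guarantees for enhanced mechanisms}\label{sec:main}
We now prove the main result.

\begin{theorem}\label{thm:main}
Let $(n,\pi,k)$ be an instance in which $\pi$ is $d$-dimensionally dependent, $d\ge0$. There is a deterministic enhanced sequential posted price mechanism with expected revenue at least $\OPT/(2(d+1))$. If $k=n$, there is one with expected revenue at least $\OPT/(d+1)$.
\end{theorem}

For $d\ge1$ these fractions are at least $1/(4d)$ and $1/(2d)$, so both bounds of \citep[Theorem~5]{abfkl} follow.

Call a set $B$ of buyers \emph{free} if, conditioned on any value of $\vec v_{-B}$, the valuations of the buyers in $B$ are mutually independent.

\begin{lemma}\label{lem:partition}
If $\pi$ is $d$-dimensionally dependent, then $[n]$ can be partitioned into at most $d+1$ free sets.
\end{lemma}
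\begin{proof}
Start with $d+1$ empty sets and insert the buyers one at a time. When buyer $i$ arrives, the sets are disjoint and $|S_i|=d$, so some set $B$ contains no member of $S_i$. We put $i$ there, and check that $B\cup\{i\}$ is free if $B$ was.

Let $A=[n]\setminus(B\cup\{i\})$. As $S_i\subseteq A$, the distribution of $v_i$ given $(\vec v_A,\vec v_B)$ depends only on $\vec v_A$. In other words, $v_i$ and $\vec v_B$ are independent given $\vec v_A$. Consequently $\vec v_B$ has the same distribution given $\vec v_A$ as it has given $(\vec v_A,v_i)=\vec v_{-B}$, and the latter is a product distribution because $B$ is free. So, given $\vec v_A$, the coordinates of $\vec v_B$ are mutually independent and $v_i$ is independent of $\vec v_B$. Thus $B\cup\{i\}$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(x,p)$ be an optimal mechanism. By Lemma~\ref{lem:partition}, some free set $B$ satisfies
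\[
\E\Big[\sum_{i\in B}p_i(\vec v)\Big]\ge\frac{\OPT}{d+1}.
\]
Ask every buyer outside $B$ for his valuation. Given the answers $\vec v_{-B}$, the buyers in $B$ form an instance with independent valuations and $k$ units. Run the mechanism of Lemma~\ref{lem:indep} on that instance. (If the answers have probability zero, sell nothing.)

With $\vec v_{-B}$ held fixed, $(x_i,p_i)_{i\in B}$ is a mechanism for the same instance that satisfies \eqref{eq:ic} and the supply constraint. So the posted prices earn at least half of $\E[\sum_{i\in B}p_i(\vec v)\mid\vec v_{-B}]$, and at least all of it if $k=n$. Taking the expectation over $\vec v_{-B}$ completes the proof.
\end{proof}

\begin{remark}
The mechanism can be found in polynomial time from a list of the support points and their probabilities, without knowing $d$, the sets $S_i$ or an optimal mechanism. Freeness can be tested by checking the product formula at each support point. Put each buyer into the first set that remains free, opening a new set if there is none. By the proof of Lemma~\ref{lem:partition}, at most $d+1$ sets are opened. For each set and each vector of answers, the cost $c$ solves a piecewise linear equation. Keep the set whose prices earn the most in expectation.
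\end{remark}

\subsection{Limitations of enhanced mechanisms}\label{sec:tight}
The fraction $1/(d+1)$ is best possible. To see this we use the instance of \citep[Theorem~3]{abfkl}, with its size parameter tending to infinity for a fixed number of buyers. Note that every distribution for $d+1$ buyers is $d$-dimensionally dependent.

\begin{proposition}\label{prop:tight}
For all $n\ge2$, $k\in[n]$ and $\eta>0$, there is an instance $(n,\pi,k)$ on which every enhanced sequential posted price mechanism has expected revenue at most $(1/n+\eta)\,\OPT$.
\end{proposition}
\begin{proof}
Let $m\ge2$, $\epsilon=1/(nm^2)$ and $H_m=\sum_{a=1}^m1/a$. Choose a buyer $i^\star$ uniformly. Every other buyer $j$ has the \emph{small} valuation $\epsilon c_j$, with the $c_j$ independent and uniform in $[m]$. Buyer $i^\star$ has valuation $1/a$, where $a\in[m]$ is congruent to $\sum_{j\ne i^\star}c_j$ modulo $m$.

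Consider the mechanism that, whenever all reports other than $i$'s are small, offers $i$ the price $1/a$ computed from them. It serves at most one buyer, satisfies \eqref{eq:ic}, and earns $\E[1/a]=H_m/m$. Hence $\OPT\ge H_m/m$.

For the upper bound it suffices to consider a deterministic enhanced mechanism. We may assume that it visits every buyer, by appending queries, and we let it see each valuation after that buyer's turn. Any sequence of $\ell-1$ small valuations then determines the first $\ell$ buyers visited and the action taken on the last of them. The event that this sequence is seen and the $\ell$-th buyer is $i^\star$ has probability $1/(nm^{\ell-1})$.

If $\ell<n$, some $c_j$ is still unseen, so $a$ is uniform given this event, and any price earns at most $1/m$ from $i^\star$ in expectation. The events with $\ell=n$ contribute at most $\E[1/a]/n=H_m/(nm)$ in total. The other buyers together pay at most $n\epsilon m=1/m$. The ratio to $\OPT$ is thus at most $1/n+2/H_m$, and it remains to take $m$ large.
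\end{proof}

\subsection{Revenue guarantees for blind offer mechanisms}\label{sec:blind}
A \emph{blind offer mechanism} collects bids $\vec b$ and visits the buyers in an order independent of the bids while supply lasts. It serves buyer $i$ if $b_i$ is at least a price determined by $\vec b_{-i}$, and charges him that price.\footnote{The formal definition in \citep{abfkl} also stops the mechanism if $\vec b\notin\supp(\pi)$, and describes the price through the conditional distribution that $\vec b_{-i}$ induces. The two mechanisms constructed there have no such stopping step, and the one for $k<n$ sets prices from $\vec b_{-i}$ itself. We follow those mechanisms and the description in that paper's abstract.} In \citep[Theorem~4]{abfkl} such mechanisms are shown to earn a $(2-\sqrt e)/4$ fraction of $\OPT$, and all of it if $k=n$. This also follows from Lemma~\ref{lem:one}. The mechanism and analysis below are those of the lookahead auction \citep{ronen,cfk}. We only point out that it can be run as a blind offer mechanism.

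\begin{theorem}\label{thm:blind}
Every instance has a dominant strategy IC, ex-post IR blind offer mechanism with expected revenue at least $\OPT/2$, and equal to $\OPT$ if $k=n$.
\end{theorem}
\begin{proof}
We may assume $k\le n$. Let $W(\vec b)$ be the set of the $k$ highest bidders, with ties broken by index. For buyer $i$, let $w$ be distributed as $v_i$ conditioned on the event that $\vec v_{-i}=\vec b_{-i}$ and $i\in W(\vec v)$. Offer him a support point of $w$ that attains $g_w(0)$. If the event has probability zero, offer a price above all possible bids.

Raising a bid keeps a buyer in $W$, so only members of $W(\vec b)$ can meet their prices. The supply therefore never prevents a sale. Each buyer simply faces a price that his bid does not affect, which gives dominant strategy IC and ex-post IR.

Let $R$ be the expected revenue and $(x,p)$ an optimal mechanism. On the conditioning event, buyer $i$ pays $g_w(0)$ in expectation. Lemma~\ref{lem:one} with $c=0$ thus gives $R\ge\E[\sum_{i\in W(\vec v)}p_i(\vec v)]$, which settles the case $k=n$.

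For $k<n$, let $u$ be the $(k+1)$-st highest valuation. On the conditioning event, $u$ is determined by $\vec v_{-i}$ and $w\ge u$, so $g_w(0)\ge u$. Hence $R\ge k\,\E[u]$. By ex-post IR, $\sum_{i\notin W(\vec v)}p_i(\vec v)\le u\sum_i x_i(\vec v)\le ku$. Adding the two bounds on $R$ gives $2R\ge\OPT$.
\end{proof}

\section{Open problems}
With limited supply, the best fraction for enhanced mechanisms lies between $1/(2(d+1))$ and $1/(d+1)$. The proof of Theorem~\ref{thm:main} turns any guarantee $\alpha$ for posted prices with independent valuations into $\alpha/(d+1)$. Is this reduction tight, or can one do better for large $d$?

Our mechanism may visit the buyers of $B$ in any fixed order, but it needs the queried buyers to come first. We leave open what can be achieved when the entire order is chosen by an adversary, a question also raised in \citep{abfkl}.

\end{document}
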